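# A short proof of the Fomin–Pylyavskyy theorem on cluster structures from marked surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fomin and Pylyavskyy attach to each triangulation of a bicoloured marked surface a seed in a ring of $SL_3$-invariants. Their main theorem says that these are indeed seeds, and that they all define one cluster algebra contained in that ring. We give a complete proof using linear algebra and unique factorization. It uses no webs or skein relations, tests no individual polynomial for irreducibility, and never follows a quiver through a flip.

## 1. Introduction

Let $S$ be a connected oriented surface with $a$ white and $b$ black marked points on its nonempty boundary. Assume that each boundary component carries marked points, and that their colours do not alternate along it. Let $c$ be the rank of $\pi_1(S)$, and put

$$n=a+b,\qquad V=\mathbb C^3,\qquad X=(V^*)^a\times V^b\times SL(V)^c,\qquad R=\mathbb C[X]^{SL(V)}.$$

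To each triangulation $T$, Fomin and Pylyavskyy attach a set $\mathbf z(T)\subset R$ and a quiver $Q(T)$, recalled in §2.

**Theorem** ([FP14, §8]). *For every $T$, the pair $(\mathbf z(T),Q(T))$ is a seed in the fraction field of $R$. Its cluster algebra lies in $R$. This cluster structure does not depend on $T$.*

As in [FP14], we identify seeds with the same extended cluster and the same exchange relations. Their quivers differ only by reversing all arrows at some connected components of the mutable part, and this operation commutes with mutation.

**Previous work.** The disk case is proved in [FP16]. For general surfaces, [FP14] outlines the same strategy. Building on the web calculus of special invariants, one verifies mutation equivalence combinatorially, proves that indecomposable special invariants are irreducible, and applies a Hartogs argument. Fu [Fu] extends the disk case to $SL_d$, for odd $d$ and $n>d^2$, using Demazure weaves. Ishibashi and Yuasa [IY] treat the related Fock–Goncharov algebra, where the boundary flags are unconstrained. I know of no other proof for general $S$.

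**What is new.** We prove the theorem for all surfaces and all triangulations, using no lemma of [FP14] or [FP16]. The two laborious steps are replaced as follows.

* *Irreducibility follows by counting.* A change of basis shows that $R$ lies in the Laurent ring of the proposed cluster and of each of its neighbours. Comparing unit groups then shows that all the variables are prime.
* *Mutation equivalence follows from unique factorization.* A cluster of primes is determined by the multiplicative group it generates, and its exchange relations are then determined by $R$. So a flip only requires comparing two groups.

We use four standard facts.

* **(F1)** $R$ is factorial and its units are the nonzero constants [PV, Theorem 3.17].
* **(F2)** Every cluster variable is a Laurent polynomial in any extended cluster, with no frozen variable in the denominator [FWZ, Theorems 3.3.1 and 3.3.6].
* **(F3)** Suppose the extended exchange matrix of a seed has full rank. Then anything that is Laurent in this seed and in all adjacent seeds is Laurent in every mutation-equivalent seed [BFZ, Corollary 1.9].
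* **(F4)** Any two triangulations are connected by flips [FST, Proposition 3.8].

Several ideas are borrowed. The gluing of flags and the 2-form of §5 come from Fock and Goncharov [FG]. Reading irreducibility from the units of a Laurent ring is in the spirit of [GLS]. Obtaining a seed from a torus chart and a 2-form also appears in [GLSB]. The Hartogs argument is that of [BFZ, FP16].

## 2. The construction

We work on the universal cover $\tilde S$. Arcs and triangles are counted in $S$ but named by the vertices of a lift. The three sides of a triangle are distinct arcs of $S$, because all marked points lie on the boundary.

A point of $X$ is a homomorphism $\pi_1(S)\to SL(V)$ together with an equivariant choice of a vector $v_p$ at each black point and a covector $u_p$ at each white point. Let $p+1$ be the next marked point clockwise, and define

$$u_p=v_p\times v_{p+1}\quad(p\text{ black}),\qquad v_p=u_p\times u_{p+1}\quad(p\text{ white}).\tag{1}$$

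The recursion terminates because the colours do not alternate. Each marked point now carries a *flag* $(v_p,u_p)$ with $u_p(v_p)=0$. These are the trees $\Lambda_p,\Lambda^p$ of [FP14]. If a boundary component is numbered in the other direction, as [FP14] allows, reverse the factors in (1); nothing else changes.

The *special invariants* of an arc $pq$, a triangle $t=pqr$ and a quadrilateral $pqrs$ are

$$J_p^q=u_q(v_p),\qquad J_t=J_{pqr}=\det(v_p,v_q,v_r),\qquad J^t=J^{pqr}=\det(u_p,u_q,u_r),$$
$$J_{rs}^{pq}=J_r^pJ_s^q-J_r^qJ_s^p.$$

The determinants $J_t$ and $J^t$ are always taken in clockwise order. *Duality* exchanges the colours, $u$ with $v$, and upper with lower indices.

Expanding determinants of pairings gives (2) and (4) below, and Cramer's rule gives (3) and (3\*):

$$J_{pqr}J^{pqr}=J_p^qJ_q^rJ_r^p+J_q^pJ_r^qJ_p^r,\tag{2}$$
$$J_p^rJ_{qrs}=J_q^rJ_{prs}+J_s^rJ_{pqr},\tag{3}$$
$$J_p^rJ^{spq}=J_p^qJ^{prs}+J_p^sJ^{pqr},\tag{3*}$$
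$$J_p^rJ_{rs}^{pq}=J_p^qJ_r^pJ_s^r+J_{prs}J^{pqr}.\tag{4}$$

For black $p$ put $f_p=J_p^{p+1}$ and $\lambda_p=J_p^{p+2}$. For white $p$ define them dually. Let $\mathbf f$ be the family of all $n$ elements $f_p$. If $p$ is black, (1) gives

$$J_{p+1}^p=0,\qquad J_{p,p+1,s}=J_s^p,\qquad J^{p,p+1,s}=f_pJ_{p+1}^s.\tag{5}$$

If moreover $p+1$ is white, then $u_p=v_p\times(u_{p+1}\times u_{p+2})=\lambda_pu_{p+1}-f_pu_{p+2}$. Hence

$$\lambda_pJ_s^{p+1}=f_pJ_s^{p+2}+J_s^p.\tag{6}$$

These formulas yield the following factorizations, listed by the colours of $p,p+1,\dots$:

$$\begin{aligned}
\bullet\bullet&:\quad J_{p+2}^p=f_p,\\
\bullet\circ&:\quad J_{p+2}^p=f_{p+1}\lambda_p,\qquad J^{p,p+2,s}=\lambda_pJ_{p+1}^s,\\
\bullet\circ\bullet&:\quad J_{p+3}^p=\lambda_p\lambda_{p+1}.
\end{aligned}\tag{7}$$

References to (5)–(7) include their duals.

**The Fomin–Pylyavskyy seed.** Let $K(T)$ consist of both invariants of each arc of $T$, boundary arcs included, and of $J_t$ for each triangle. A nonzero special invariant is *indecomposable* if it is not a product of two or more special invariants. Factorizations are compared up to constants. The set $\mathbf z(T)$ consists of the indecomposable factors of the nonzero members of $K(T)$.

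To obtain $Q(T)$, write down:

* (2) for every triangle;
* (3) for every oriented interior arc $pr$;
* (4) when, in addition, $pqr$ has a boundary side;
* (6), where applicable, when $(p,p+1,p+2)$ and $(p,p+2,s)$ are triangles of $T$.

Discard the identities with a vanishing term, and cancel common factors in the others. Add the relations obtained in this way from other triangulations with the same cluster. The results are declared to be the exchange relations of $Q(T)$.

Two points of interpretation are needed. First, the dual (3\*) of (3) is not displayed in [FP14]. We include it when $J_q^r=J_s^r=0$, since (3) and (4) then both degenerate. Second, [FP14] characterizes the frozen variables by webs and then lists them as the $f_p$. We take them to be the indecomposable factors of the nonzero $f_p$. This choice is forced, because we show that these are exactly the variables that receive no relation.

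Call $S$ *small* if it is a disk with $n\le4$, or a disk with $n=5$ and four colour changes. The small disks are treated in §7. Until then, $S$ is not small.

## 3. Coordinates

Fix $T$. A triangle is *inner* if it has no boundary side. It is an *ear* if it has the form $(p,p+1,p+2)$. The *tip* of this ear is $p+1$, and its *base* is $(p,p+2)$. The ear is *pure* if $p$ and $p+1$ have the same colour, and *mixed* otherwise. We name ears by these two colours. No two ears are adjacent.

A *zigzag* is a quadrilateral $(p,p+1,p+2,p+3)$ formed by two triangles of $T$ in which the colours of $p,p+1,p+2$ alternate.

Let $\mathbf k\subset K(T)$ consist of:

* all the $f_p$;
* $J_t$ for each inner triangle;
* both invariants of each interior arc, except that on the base of an ear we keep only $\lambda_p$.

By (5) and (7), every member of $K(T)$ is zero or a monomial in $\mathbf k$. So is $J^t$ when $t$ is not inner. Write $\equiv$ for equality up to a Laurent monomial in $\mathbf f$. For a triangle $t=pqr$ with boundary side $qr$, formula (5) says

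$$J_q^r=0\quad\Longrightarrow\quad J_t\equiv J_p^r,\quad J^t\equiv J_q^p.\tag{8}$$

We also use the identity

$$\det(v_p,v_r,u_p\times u_r)=\det(u_p,u_r,v_p\times v_r)=-J_p^rJ_r^p.\tag{9}$$

**Lemma 1.** *Assign complex numbers to the members of $\mathbf k$, all nonzero except possibly one $f_p$. Then some point of $X$ realizes these values.*

*Proof.* The assignment prescribes all arc invariants of $T$. At most one value on an interior arc is zero, and it lies on the base of an ear.

We first build three flags for each non-ear triangle $t$. If $t$ is inner, take a basis of determinant $J_t$ and define the covectors by their prescribed values on it.

Otherwise $t=(p,p+1,s)$, and by duality we may take $p$ black. If $J_s^p\ne0$, use the same construction with $J_t=J_s^p$. Then $u_p=v_p\times v_{p+1}$, since the two sides agree on the basis. If $J_s^p=0$, choose flags at $p+1$ and $s$ with the prescribed nonzero pairings. By (9), the covectors $u_{p+1},u_s,v_{p+1}\times v_s$ form a basis. Let $v_p$ have the values $f_p,J_p^s,0$ on them, and put $u_p=v_p\times v_{p+1}$.

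If two non-ear triangles share an arc $pr$, a unique element of $SL(V)$ identifies their two pairs of flags on that arc. By (9), it is the one matching the bases $(v_p,v_r,u_p\times u_r)$. The dual graph of the lifted triangulation is a tree. These identifications therefore give flags at all marked points of $\tilde S$ except the tips, equivariant under some homomorphism $\pi_1(S)\to SL(V)$.

Finally consider an ear, say with $p$ black. The solutions of $v_p\times v_{p+1}=u_p$ form a line parallel to $v_p$. Since $u_{p+2}(v_p)=\lambda_p\ne0$, we may prescribe $u_{p+2}(v_{p+1})$ freely.

If the tip is black, give this pairing the value $f_{p+1}$ and define $u_{p+1}$ by (1). If the tip is white, give it the value $0$. Then solve $u_{p+1}\times u_{p+2}=v_{p+1}$ in the same way, with $u_{p+1}(v_p)=f_p$. Now (1) holds everywhere, and the ear's other member of $\mathbf f$ has the right value by (7). ∎

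Thus $\mathbf k$ is algebraically independent. It is a basis of the multiplicative group $L=L(T)$ generated by the nonzero members of $K(T)$. Invariants of interior arcs never vanish. By (5), $J_t=0$ only for $\circ\bullet$ ears, and $J^t=0$ only for $\bullet\circ$ ears.

Now regard the flags as having coordinates in $E=\mathbb C(X)$. Let $A\subset\operatorname{Frac}R$ be a $\mathbb C$-subalgebra containing the arc invariants of $T$. A *lattice* is a module $M=hA^3\subset E^3$ with $h\in SL_3(E)$. Its dual $M^*$ consists of the covectors taking values in $A$ on $M$. Nested lattices are equal, and the cross product of two elements of $M^*$ lies in $M$.

Call $t$ *framed* if $J_t$ or $J^t$ is a unit of $A$. Then there is exactly one lattice $M_t$ such that the vectors of $t$ lie in $M_t$ and its covectors lie in $M_t^*$. It is the span of the vectors, or the dual of the span of the covectors, respectively.

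**Lemma 2.** *(a) Adjacent framed triangles $pqr$ and $prs$ have the same lattice if $J_p^rJ_r^p$ is a unit of $A$.*

*(b) Suppose all non-ear triangles of $\tilde S$ are framed, with the same lattice $M$. Suppose also that the given vector or covector at each tip lies in $M$ or $M^*$. Then $R\subset A$.*

*Proof.* (a) Both lattices contain $v_p,v_r,u_p\times u_r$, and these span a lattice by (9).

(b) The monodromy of $\gamma\in\pi_1(S)$ carries $M_t$ to $M_{\gamma t}$, so it preserves $M=hA^3$. Hence $h^{-1}$ moves the generic point of $X$ to a point with all coordinates in $A$. This does not change the value of any invariant. ∎

Taking $A=\mathbb C[L]$ gives

$$R\subset\mathbb C[L].\tag{10}$$

Let $\mathbf z$ be obtained from $\mathbf k$ by removing the factors visible in (7), as follows.

* For each zigzag, divide the arc invariant $\lambda_p\lambda_{p+1}$ of its fourth side by the $\lambda$ of its ear. The quotient is the other $\lambda$.
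* For each inner triangle $t$, divide $J_t$ by the $\lambda$ of every adjacent $\circ\bullet$ ear. With one such ear, $t=(p,p+2,s)$ and the quotient is $J_s^{p+1}$. With two, $t=(p,p+2,p+4)$ and the quotient is $\lambda_{p+1}$.

Three such ears, or two zigzags dividing the same arc invariant, would make $S$ an alternating hexagon, which is excluded. The invariant divided in the first rule does belong to $\mathbf k$. Indeed, if its arc is also the base of an ear, then $S$ is a pentagon. As $S$ is not small, that ear is pure and has the colour of $p$, so the invariant is its $\lambda$.

Therefore $\mathbf z$ is a basis of $L$ consisting of special invariants, and every nonzero member of $K(T)$ is a monomial in $\mathbf z$. Flipping the diagonal of a zigzag does not change $\mathbf z$.

## 4. Exchange relations

For $x\in\mathbf z$, let $\nu_x:L\to\mathbb Z$ be the exponent of $x$, and let $L_x=\ker\nu_x$. We call the members of $\mathbf z\setminus\mathbf f$ *mutable* and distinguish three types.

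* **Type I:** $x$ comes from $J_t$, with $t$ inner.
* **Type II:** $x$ comes from $J_p^r\in\mathbf k$, where $pr$ is an interior arc that is not the base of a mixed ear.
* **Type III:** $x=\lambda_p$ for a mixed ear that is not in a zigzag.

The only other possibility is the $\lambda$ of the ear of a zigzag. It has type II after the zigzag's diagonal is flipped, and we treat it in that triangulation. In types I and II, $\nu_x$ is simply the exponent of the corresponding member of $\mathbf k$.

**Proposition 3.** *For each mutable $x$, one of the identities (2), (3), (3\*), (4), (6) has the form*
$$hg=m_1+m_2,\qquad h\in xL_x,\quad m_1,m_2\in L_x,\quad g\in R,$$
*and $R\subset A_x:=\mathbb C[L_x][g^{\pm1}]$.*

*Proof.* An identity of this form gives $g\neq0$ and $x\in A_x$. So $A_x$ contains the arc invariants of $T$, and Lemma 2 is available.

*Type I.* Use (2), with $g=J^t$. All triangles are framed and all interior arc invariants are units, so Lemma 2 applies.

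*Type II.* Let $t=pqr$ and $t'=prs$ be the adjacent triangles. Call $t$ *lower* if $J_q^r\neq0$, and *upper* otherwise. Put

$$\rho_t=J_t/J_q^r\quad(\text{lower}),\qquad \rho_t=J_p^qJ_r^p/J^t\quad(\text{upper}).$$

Do the same for $t'$, with $s$ in place of $q$.

Each invariant in the formula for $\rho_t$ lies in $L_x$. This is clear if $t$ is inner, and it follows from (8) if $t$ has one boundary side. If $t$ is an ear $(i,i+1,i+2)$, then it is pure and lower. In that case $J_t$ and $J_q^r$ are monomials in $\mathbf f$, and

$$\rho_t=f_i/f_{i+1}\quad(\bullet\bullet),\qquad\rho_t=f_{i+1}\quad(\circ\circ).\tag{11}$$

Use (3) if both triangles are lower, and (3\*) if both are upper. Otherwise name them so that $t$ is upper, and use (4). In each case $m_1/m_2=(\rho_t/\rho_{t'})^{\pm1}$.

All triangles are framed, and Lemma 2(a) applies at every interior arc except $pr$. At that arc $J_r^p$ is still a unit, and we compare the lattices directly.

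* In case (3), $J_{qrs}=g$. Also $J_{spq}\in A_x$, by (3) with $p$ and $r$ exchanged. Cramer's rule gives $v_s\in M_t$, so $M_{t'}\subset M_t$.
* Case (3\*) is dual.
* In case (4), $J_s^q=(g+J_r^qJ_s^p)/J_r^p\in A_x$. Thus $u_q\in M_{t'}^*$, so $M_t^*\subset M_{t'}^*$.

Hence $M_t=M_{t'}$, and Lemma 2(b) applies.

*Type III.* Put $r=p+2$, and let $t'=prs$ be the triangle adjacent to the ear. Use (6). Its two terms are nonzero precisely because the ear is not in a zigzag.

Apart from the ear's own determinant, $x$ occurs in $K(T)$ only in $J_p^r$ and $J_r^p$, once each, and possibly in $J_{t'}$. We have

$$\nu_x(J_{t'})=0\quad(\bullet\circ),\qquad\nu_x(J_{t'})=1\quad(\circ\bullet).\tag{12}$$

This follows from the definition of $\mathbf z$ if $t'$ is inner, and from (8) otherwise.

For a $\bullet\circ$ ear, $g=J_s^{p+1}$. The covector $u_{p+1}$ takes the values $f_p,f_{p+1},g$ on the basis $v_p,v_r,v_s$ of $M_{t'}$. So Lemma 2 applies.

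For a $\circ\bullet$ ear, $g=J_{p+1}^s$. Let $T'$ be the flip of $T$ at $pr$. By (7) and (12), $L_x$ is generated by $J_s^{p+1}=J_{t'}/\lambda_p$ and the nonzero members of $K(T)$ whose arcs or triangles survive the flip. By (5), the two new triangles have determinants $f_pJ_s^{p+1}$ and $J_s^{p+1}$. Therefore

$$L(T')=\langle L_x,g\rangle.\tag{13}$$

Now (10) for $T'$ gives $R\subset A_x$. ∎

Put $y_x=m_1/m_2$. Write it as a ratio of coprime monomials in $\mathbf z$, and let $P_x$ be their sum. Put $x'=P_x/x$. Then $x'\in gL_x$, so $A_x=\mathbb C[L_x][x'^{\pm1}]$.

We record a converse to the type II case.

**(†)** *If (3), (3\*) or (4) has no vanishing term, then $J_p^r$ gives a variable of type II.*

Indeed, otherwise $pr$ is the base of an ear, say $t=pqr$, which is either mixed, or pure with $J_p^r$ the omitted invariant. Then (5) gives $J_q^rJ_t=J_p^qJ^t=0$, which kills a term of each identity.

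## 5. The quiver

**Lemma 4.** *There is a quiver $Q$ on $\mathbf z$, with frozen set $\mathbf f$, whose exchange relations are $xx'=P_x$.*

*Proof.* Work in $\bar L=L/\langle\mathbf f\rangle$, and replace vanishing arc invariants by $1$. For a non-ear triangle $t=pqr$, listed clockwise, put

$$W_t=\sum_{\rm cyc}\frac{J_p^r}{J_t}\wedge\frac{J_q^r}{J_t}\in{\textstyle\bigwedge^2}\bar L.$$

Let $W$ be the sum of these elements. The contraction $\iota_x(\alpha\wedge\beta)=\beta^{\nu_x(\alpha)}\alpha^{-\nu_x(\beta)}$ gives

$$\iota_xW_t=\prod_{\rm cyc}\Big(\frac{J_q^r}{J_t}\Big)^{\nu_x(J_p^r)}\Big(\frac{J_t}{J_p^r}\Big)^{\nu_x(J_q^r)}\Big(\frac{J_p^r}{J_q^r}\Big)^{\nu_x(J_t)}.$$

The matrix $\nu_z(\iota_xW)$, for mutable $x$ and $z$, is skew-symmetric. So it suffices to show that $\iota_xW\equiv y_x^{\pm1}$.

*Type I.* Only the third factors contribute, and they give the ratio of the two terms of (2).

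*Type II.* Take $pqrs$ clockwise. A lower $t$ contributes $J_q^r/J_t=\rho_t^{-1}$. An upper $t$ has $\nu_x(J_t)=1$ and contributes $J_q^p/(J_r^pJ_p^q)\equiv\rho_t^{-1}$, by (8). An ear contributes nothing, and $\rho_t\equiv1$ by (11). By reflection, $t'$ contributes $\rho_{t'}$.

*Type III.* Only $t'=prs$ contributes. Up to inversion, (12) gives $J_s^p/J_s^r$ for a $\bullet\circ$ ear and $J_p^s/J_r^s$ for a $\circ\bullet$ ear. This agrees with (6).

It remains to see that flipping a zigzag $0123$ preserves $W$. For the colours $\bullet\circ\bullet$ we have

$$J_0^2\equiv J_2^0\equiv J_{023}\equiv\lambda_0,\qquad J_1^3\equiv J_3^1\equiv\lambda_1,\qquad J_3^0\equiv J_{013}\equiv\lambda_0\lambda_1.$$

Up to a common orientation sign, the two possible non-ear triangles give

$$W_{023}=\frac{J_0^3}{\lambda_0}\wedge\frac1{\lambda_0},\qquad W_{013}=\frac{J_0^3}{\lambda_0\lambda_1}\wedge\frac1{\lambda_0}+\frac1{\lambda_0}\wedge\frac1{\lambda_0\lambda_1}.$$

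Both equal $\lambda_0\wedge J_0^3$. For $\circ\bullet\circ$, relabel the vertices by $i\mapsto3-i$ and exchange $\lambda_0$ with $\lambda_1$. ∎

**Lemma 5.** *The $y_x$ are multiplicatively independent. Equivalently, the extended exchange matrix of $Q$ has full rank.*

*Proof.* There are $\operatorname{rank}L-n$ of them. So it suffices to show that a homomorphism $\nu:L\to\mathbb Q$ killing every $y_x$ is determined by $n$ linear parameters.

Each non-ear triangle $t=pqr$ has unique weights $\alpha_i,\beta_i$ at its corners such that

$$\nu(J_i^j)=\alpha_i+\beta_j\ \text{ whenever }J_i^j\ne0,\qquad\nu(J_t)=\alpha_p+\alpha_q+\alpha_r.$$

Indeed, if $t$ is inner, the first equations link the six unknowns in a hexagon. The solvability condition is that $\nu$ kills the ratio of the terms of (2), which it does. If $t$ has a boundary side, they link the unknowns in a path. In both cases the last equation fixes the one remaining freedom.

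For the ratio $\rho_t$ attached to $J_p^r$, we get $\nu(\rho_t)=\alpha_p+\alpha_r-\beta_r$. In the upper case this uses $\nu(J^t)=\beta_p+\beta_q+\beta_r$, which follows from (2). Two non-ear triangles sharing an arc $pr$ therefore agree on

$$\alpha_p+\beta_r,\qquad\alpha_r+\beta_p,\qquad\alpha_p+\alpha_r-\beta_r,\qquad\alpha_p+\alpha_r-\beta_p.$$

Hence they agree on $\alpha_p,\beta_p,\alpha_r,\beta_r$. The weights thus depend only on the marked point, and they are defined at all points except the tips.

If the side $(p,p+1)$ is not in an ear, (5) gives $\beta_p=\alpha_p+\alpha_{p+1}$ for black $p$, and $\alpha_p=\beta_p+\beta_{p+1}$ for white $p$. This recursion terminates, as (1) does. So all weights are determined by the following $n$ parameters:

* $\alpha_p$ at each black non-tip, and $\beta_p$ at each white non-tip;
* the other weight at the first vertex of each ear.

This determines $\nu$ on all invariants of non-ear triangles. By (7), each ear $(p,p+1,p+2)$ contributes only one further generator of $L$. It is $f_{p+1}$ for a pure ear and $f_p$ for a mixed one.

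For a pure ear, the value of $\nu$ on this generator is fixed by $\nu(y_x)=0$ and (11). For a type III ear it is fixed by (6). For the ear of a zigzag $0123$, use the $y$ of its $\lambda$, computed after the flip. The ratios attached to the arc invariant $\lambda_0\lambda_1$ are

$$(\rho_{013},\rho_{023})=\Big(\frac{J_0^3}{f_0f_2},\frac1{f_1}\Big)\quad(\bullet\circ\bullet),\qquad(\rho_{013},\rho_{023})=(f_0f_2,\ f_1J_3^0)\quad(\circ\bullet\circ).$$

The triangle across $03$ is a non-ear or a pure ear, so $\nu$ is already known on its invariants. Thus $\rho_{013}$ fixes $\nu(f_0)$ when the ear is $012$, and $\rho_{023}$ fixes $\nu(f_1)$ when the ear is $123$. ∎

## 6. Proof of the theorem

**Step 1: all members of $\mathbf z$, and all $x'$, are primes of $R$.**

Suppose $\mathbf w\subset R$ is algebraically independent and $R\subset\mathbb C[\mathbf w^{\pm1}]$. By (F1), the unit group of $R[\mathbf w^{-1}]=\mathbb C[\mathbf w^{\pm1}]$ modulo constants has two bases. One is $\mathbf w$, and the other is the set of primes dividing $\prod_{w\in\mathbf w}w$. So there are exactly $|\mathbf w|$ such primes, and the matrix of their exponents is unimodular.

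Apply this to $\mathbf z$, using (10). No $x\in\mathbf z$ becomes a unit when the other members are inverted in $R$. For frozen $x$, Lemma 1 gives a point where only $x$ vanishes. For mutable $x$, that localization lies in $A_x$, where $x=P_x/x'$ is not a unit because $y_x\ne1$.

Hence each $x$ has a prime factor dividing no other member of $\mathbf z$. These account for all $|\mathbf z|$ primes. The exponent matrix is then diagonal and unimodular, so each $x$ is prime.

By Proposition 3, a mutable $x$ divides $P_x$ times a monomial in the other variables. Thus $x'\in R$. Apply the same count to $(\mathbf z\setminus\{x\})\cup\{x'\}$. It shows that $x'$ is prime, provided that no $z\in\mathbf z\setminus\{x\}$ divides $P_x$ in $R$. There are three cases.

* If $z$ occurs in $P_x$, it divides exactly one of the two terms.
* If $z$ is frozen and does not occur, Lemma 1 gives a point with $z=0$ and $P_x=2$.
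* If $z$ is mutable and does not occur, then $P_x/z=z'P_x/P_z$. If this lay in $R\subset A_z$, then $1+y_z$ would divide $1+y_x$ in $\mathbb C[L_z]$. This contradicts Lemma 5.

So $x'$ is prime. It is not proportional to $x$, since $x$ is not a unit of $A_x$.

**Step 2: exchange relations are intrinsic.**

Let $\mathbf w$ be algebraically independent, let $x\in\mathbf w$, and let $B$ be the Laurent ring in $\mathbf w\setminus\{x\}$. There is at most one sum $P$ of two coprime monomials in $\mathbf w\setminus\{x\}$ such that

$$P/x\in R\subset B[(P/x)^{\pm1}].\tag{14}$$

Indeed, if $P'$ is another, then $P'/x\in B[(P/x)^{\pm1}]$ forces $P\mid P'$ in $B$. By symmetry $P'\mid P$, so $P=P'$.

**Step 3: $(\mathbf z,Q)$ is the Fomin–Pylyavskyy seed.**

The members of $\mathbf z$ are prime special invariants, and each divides a nonzero member of $K(T)$. Every nonzero member of $K(T)$ is a monomial in them. Any special invariant dividing such a monomial is, up to a constant, itself a monomial in $\mathbf z$. So the indecomposable factors are exactly the members of $\mathbf z$, and $\mathbf z(T)=\mathbf z$.

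Now take an identity from the list in §2 with no vanishing term.

* If it is (2), then $t$ is inner, and it is the type I identity.
* If it is (6), it is the type III identity.
* If it is (3) or (3\*), it is the type II identity, by (†).
* If it is (4), then $J_p^r$ gives a type II variable by (†), and the ratio of the terms is $\rho_t/\rho_{t'}$. For upper $t$ this is the definition. For lower $t$, the boundary side reduces (2) to $J_tJ^t=J_p^qJ_q^rJ_r^p$, so the two formulas for $\rho_t$ agree.

In every case, cancelling common factors leaves $xx'=P_x$. By Step 2, other triangulations with the same cluster give no conflicting relations. By Proposition 3, every mutable variable receives a relation. Thus $Q(T)$ is well defined and equals $Q$.

By Lemma 1 and (10), $\mathbf z(T)$ freely generates $\operatorname{Frac}R$. This proves the first assertion.

**Step 4: the cluster algebra lies in $R$.**

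Let $\pi$ be a prime of $R$. By Step 1, it divides no mutable variable of at least one of the clusters $\mathbf z$ and $(\mathbf z\setminus\{x\})\cup\{x'\}$. By (F2), $\pi$ cannot occur in the reduced denominator of any cluster variable. Since $R$ is factorial, all cluster variables lie in $R$. This proves the second assertion.

Moreover, (10), Proposition 3, Lemma 5 and (F3) show that $R$ lies in the Laurent ring of every seed mutation equivalent to $(\mathbf z,Q)$. So (14) holds for every exchange relation of every such seed. We obtain the following criterion.

**(‡)** *Take two seeds, each obtained by mutations from the seed of some triangulation. If their extended clusters consist of primes and generate the same multiplicative group, then the seeds coincide.*

Indeed, a prime that is a Laurent monomial in pairwise non-proportional primes equals one of them. So the extended clusters agree, and Step 2 shows that the exchange relations agree.

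**Step 5: flips.**

By (F4), it suffices to compare triangulations $T$ and $T'$ that differ in a quadrilateral $pqrs$, with diagonals $pr$ and $qs$ respectively.

*Suppose one of $J_{pqr},J_{prs},J_{qrs},J_{spq}$ vanishes.* By symmetry, we may assume that the corresponding $\circ\bullet$ ear belongs to $T$. If the quadrilateral is a zigzag, then $\mathbf z(T)=\mathbf z(T')$. Otherwise, by (13), mutation at the ear's $\lambda$ gives an extended cluster generating $L(T')$. In both cases (‡) applies.

*Suppose none of the four vanishes.* Let $G$ be generated by the nonzero members of $K(T)$ that do not belong to the diagonal $pr$. Put

$$L^\square=\langle G,J_{qrs},J_{spq}\rangle.$$

This group is generated by the four determinants together with the nonzero invariants from the arcs and triangles common to $T$ and $T'$. It is therefore symmetric in $T$ and $T'$.

We pass from $L(T)=\langle G,J_p^r,J_r^p\rangle$ to $L^\square$ by replacing $J_p^r$ with $J_{qrs}$, and $J_r^p$ with $J_{spq}$. Consider the first replacement and its identity (3), whose left side is nonzero.

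* If one term of (3) vanishes, then $J_p^rJ_{qrs}\in G$. The replacement does not change the group.
* Otherwise, by (†), $J_p^r$ gives a type II variable $x$ with both triangles lower. Then $x$ occurs in no other member of $K(T)$, so $L_x=\langle G,J_r^p\rangle$. The replacement is exactly the effect of mutation at $x$.

The same holds for the second replacement. If both require a mutation, then $G$ is generated by the remaining variables of $\mathbf z$, and both ratios $y$ lie in $G$. So neither mutation affects the other's exchange relation.

Thus at most two mutations lead from the seed of $T$ to a seed that generates $L^\square$. Its variables are prime by Step 1. The same is true for $T'$, and (‡) identifies the two resulting seeds. This proves the third assertion when $S$ is not small.

## 7. The small disks

Here no triangle is inner. By (5), $\mathbf z(T)$ consists of the factors of the arc invariants, so we may work up to duality. Number the points $1,\dots,n$. In each case, Weyl's first fundamental theorem shows that $R$ is the polynomial ring in the pairings and determinants of the given vectors and covectors.

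For the signatures $\bullet\bullet\bullet$, $\bullet\bullet\circ$, $\bullet\bullet\bullet\bullet$ and $\bullet\bullet\bullet\circ$, each nonzero $f_p$ is one of these generators. The only exception is $f_2=f_1J_2^4$ in the last case. Every generator occurs as a factor, and all nonzero arc invariants are monomials in them. So $\mathbf z(T)$ is the set of generators for every $T$. All of them are frozen, and every listed identity has a vanishing term.

For $\bullet\bullet\circ\circ$ and $\bullet\bullet\circ\bullet\circ$, put $H=J_n^3$. Expanding $v_n=u_n\times(v_1\times v_2)$ gives

$$J_1^3J_2^n=H+f_2f_n.\tag{15}$$

In particular, $H$ is an irreducible $2\times2$ minor of the matrix of pairings.

For $n=4$ we have $f_1=f_3=H$, and the frozen variables are $H,f_2,f_4$. For $n=5$, put $D=J_{124}$. Then (7) gives $f_1=DH$ and $\lambda_2=DJ_2^5$, and the frozen variables are $D,H,f_2,f_3,f_4,f_5$. This pentagon thus has six frozen variables rather than the $n$ stated in [FP14], which does not affect the theorem.

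In both cases, (7) shows that there is a single mutable variable. It is $J_1^3$ if $T$ contains the diagonal $13$, and $J_2^n$ otherwise. The only nondegenerate identities are instances of (3) and (4) for $J_1^3$, and of (6) for $\lambda_2$ and $\lambda_n$. After cancellation, each is (15). So all triangulations give seeds of the same rank-one cluster algebra, which equals $R$.

This completes the proof of the theorem. ∎
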